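\documentclass[a4paper,12pt]{amsproc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Nm}{Nm}
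\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The $p$-adic constant in arbitrary weight]{The $p$-adic constant for mock modular forms associated to CM forms of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a normalized newform of weight $k\geq 2$ and level $N$ with complex multiplication, and let $p\nmid N$ be an inert prime. Bringmann, Guerzhoy and Kane attached to $g$ a constant $\alpha_g$ which turns a mock modular form into a $p$-adic modular form. Tajima found its valuation when $k=2$, $p\geq5$ and $g$ has rational coefficients. We determine $\alpha_g$ itself, with no condition on the weight, the character, the coefficient field or $p$. It is the reciprocal of a normalized Petersson norm of $g$ times an explicit $p$-adic unit. Up to a root of unity, this gives a closed formula for $\alpha_g$ in terms of the gamma functions of Euler and Morita.
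\end{abstract}

\maketitle

\section{Introduction}

Zwegers \cite{Zw} explained Ramanujan's mock theta functions as holomorphic parts of harmonic Maass forms. The holomorphic part $F^+$ of such a form $F$ of weight $2-k$ is called a mock modular form, and its failure to be modular is measured by a cusp form $\xi_{2-k}F$ of weight $k$. For each newform, Bruinier, Ono and Rhoades \cite{BOR} singled out a class of preimages under $\xi_{2-k}$, called good. They proved that $F^+$ has algebraic coefficients when $F$ is good for a newform with complex multiplication. These mock modular forms can therefore be studied $p$-adically.

Let $g=\sum a_g(m)q^m\in S_k(\Gamma_0(N),\chi)$ be a normalized newform of weight $k\geq2$ with complex multiplication by an imaginary quadratic field $K$. Let $F$ be good for $g^c=\sum\overline{a_g(m)}q^m$, and write $F^+=\sum a^+(m)q^m$. Fix a prime $p\nmid N$ that is inert in $K$ and an embedding of $\Qb\subset\C$ in $\C_p$, and put
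\[
E_{g|V_p}=\sum_{m>0}(pm)^{1-k}a_g(m)q^{pm}.
\]
Bringmann, Guerzhoy and Kane \cite[Theorem 1.3]{BGK} proved that $F^+-\alpha E_{g|V_p}$ is a $p$-adic modular form for exactly one $\alpha\in\C_p$ (see also \cite{CC}). This value is
\begin{equation}\label{eq:alpha}
\alpha_g=\lim_{m\to\infty}\frac{p^{(2m+1)(k-1)}\,a^+(p^{2m+1})}{(-\chi(p)p^{k-1})^m}.
\end{equation}
They asked whether $\alpha_g$ can vanish.

The valuation of $\alpha_g$ was computed for finitely many forms $g$, lying in one-dimensional spaces, in \cite{AS,HJ,T1}. For $k=2$ and rational coefficients, Tajima \cite{T2} proved that $\deg(\phi)\,\alpha_g$ is a $p$-adic unit, where $\phi$ is the modular parametrization. He assumes that $p\geq5$ and that the Weierstrass model given by the period lattice has good reduction at $p$. Guerzhoy \cite{Gu} obtained a non-vanishing theorem in weight $2$, and evaluated $\alpha_g$ by Morita's function $\Gamma_p$ for the form of weight $2$ and level $32$. More recently, Tajima \cite{T3} proved that $\alpha_g\neq0$ in higher weight when $g$ has real coefficients, $N\geq5$ and $p\nmid 6N$. That argument does not give the valuation. The papers \cite{Gu,T3} also treat forms without complex multiplication, which we do not consider.

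We now state our results. Let $-d$ be the discriminant of $K$, let $\chi_K$ be its quadratic character, $h_K$ its class number and $w_K=\#\cO_K^\times$. Write $\cO_K=\Z+\Z z_K$ with $\im z_K>0$, and let $\Delta=q\prod(1-q^m)^{24}$. The role of the modular degree is played by
\begin{equation}\label{eq:Cg}
\cC_g:=\frac{\|g\|^2}{(k-2)!\,\bigl(\im(z_K)\,|\Delta(z_K)|^{1/6}\bigr)^{k-1}},
\qquad
\|g\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|g|^2(\im\tau)^k\,d\mu,
\end{equation}
where $d\mu$ is the hyperbolic measure. This number does not depend on $p$.

\begin{thm}\label{thm:unit}
Let $g\in S_k(\Gamma_0(N),\chi)$ be a normalized newform of weight $k\geq2$ with complex multiplication by $K$. Then $\cC_g$ is algebraic, and $\cC_g\alpha_g$ is a $p$-adic unit for every prime $p\nmid N$ that is inert in $K$.
\end{thm}

In particular $\alpha_g$ never vanishes, and it is a unit for all but finitely many inert $p$. The primes $2$ and $3$ and the primes $p<k$ are allowed. The theorem of \cite{T2} is a special case (Remark \ref{rem:Tajima}). We identify the unit $\cC_g\alpha_g$ exactly in Theorem \ref{thm:exact}, by means of the crystalline cohomology of a CM elliptic curve. This leads to a closed formula.

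\begin{thm}\label{thm:gamma}
Let $g$ and $p$ be as in Theorem \ref{thm:unit}. Put $e=(k-1)w_K/(4h_K)$ and
\[
B_g:=\frac{(k-2)!}{(4\pi)^{k-1}\|g\|^2}\prod_{a=1}^{d-1}\Gamma(a/d)^{2e\chi_K(a)}\in\Qb .
\]
Then, for any choice of the fractional powers of $\Gamma_p$, there is a root of unity $\zeta$ such that
\[
\alpha_g=\zeta\,B_g\prod_{a=1}^{d-1}\Gamma_p(a/d)^{-e\chi_K(a)} .
\]
\end{thm}

The proofs in \cite{Gu,T2} use the formal group of the elliptic curve attached to $g$, which has no evident replacement in higher weight. We use modular polynomials instead. We take the $(k-1)$-st Taylor coefficient of the logarithm of the $m$-th modular polynomial at a pair of CM points, and compute this algebraic number twice. Over $\C$, a theorem of Borcherds expresses it by the $m$-th coefficient of a sum of products of theta series and mock modular forms. Over $\C_p$, it is given up to a bounded error by a sum over homomorphisms of degree $m$ between two supersingular curves. The generating series of these sums has the same shape, with Eichler integrals in $q^p$ in place of the mock modular forms. Removing the theta series gives $\alpha_g$.

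Comparing these two kinds of computation is the method of Gross and Zagier \cite{GZ}. Mock modular forms with binary theta series as shadows were related to CM values by Duke and Li \cite{DL} and Ehlen \cite{Eh} in weight one, and by Ehlen, Li and Schwagenscheidt \cite{ELS} in higher weight; see also \cite{ANS}. Our pair of CM points is of the kind used by Shioda and Mitani \cite{SM}. Theorem \ref{thm:gamma} needs in addition a $p$-adic Chowla--Selberg formula, for which we follow Gross \cite{Gr}, Ogus \cite{Og}, Coleman \cite{Co} and Kashio \cite{Kas}.

\section{Harmonic Maass forms and binary theta series}

Throughout, $n=k-1$, $v=\im\tau$, $D=q\,d/dq$ and $\xi=\xi_{2-k}=2iv^{2-k}\,\overline{\partial/\partial\bar\tau}$. We use harmonic Maass forms of weight $2-k$ on congruence subgroups, in the sense of \cite{BOR}. Such a form has an expansion
\[
F=F^++\sum_{l<0}a^-(l)\,\Gamma(k-1,4\pi|l|v)\,q^l,\qquad F^+=\sum_{l\gg-\infty}a^+(l)q^l,
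\]
where the exponents are rational with bounded denominators. The antilinear operator $\xi$ maps these forms onto the cusp forms of weight $k$, and its kernel consists of the weakly holomorphic forms. The same holds for vector-valued forms for a Weil representation \cite[Theorem 3.7]{BF}. Moreover $D^nF=D^nF^+$ is weakly holomorphic of weight $k$.

If $F$ is good for $g^c$, then $\xi F=g^c/\|g\|^2$, and $F^+$ has algebraic coefficients by \cite[Theorem 1.3]{BOR}. We need no other property of good forms.

By \cite{Ri} we have $g=\sum_{\fc}\psi(\fc)q^{\Nm\fc}$ for a Hecke character $\psi$ of conductor $\ff$, with $N=d\Nm\ff$ and $\psi((x))=x^n$ for $x\equiv1\bmod^\times\ff$. We also write $\psi$ for the character of the finite ideles of $K$ that sends $x\in K^\times$ to $x^n$ and sends an idele $a\equiv1\bmod^\times\ff$ to $\psi(a\cO_K)$. It has finite order on the unit ideles.

Let $\fa$ be a fractional ideal of $K$ prime to $p$, and put
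\[
\delta=N\sqrt{-d},\qquad M=Nd,\qquad \kappa=(M\Nm\fa)^{-1}.
\]
The lattice $\delta\fa$ with the quadratic form $\kappa\Nm$ is even, and its dual is $\fa$. Hence the series
\[
\vartheta_\nu=\sum_{x\in\nu}\bar x^{\,n}q^{\kappa\Nm x}\qquad(\nu\in\fa/\delta\fa)
\]
are the components of a cusp form of weight $k$ for its Weil representation. Choose a harmonic Maass form $(F_\nu)$ for the dual representation with $\xi F_\nu=\vartheta_\nu$. All these series have exponents in $\frac1M\Z$. The function $G=\sum_\nu\vartheta_\nu F_\nu$ has weight $2$ for $SL_2(\Z)$, and we put $G^+=\sum_\nu\vartheta_\nu F_\nu^+\in\C(\!(q)\!)$.

For $m\geq1$, let $J_m=\sum_l c_m(l)q^l=q^{-m}+O(q)$ be the usual polynomial in $j$. Its coefficients are integers. We write $\int^{\rm reg}$ for the limit, as $T\to\infty$, of the integral over the part $v\leq T$ of the standard fundamental domain, and $\CT$ for the constant term.

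\begin{lem}\label{lem:stokes}
We have $\displaystyle\int^{\rm reg}J_m\sum_\nu|\vartheta_\nu|^2v^k\,d\mu=\CT(J_mG^+)$.
\end{lem}

\begin{proof}
The definition of $\xi$ gives $d(J_mG\,d\tau)=-J_m\sum|\vartheta_\nu|^2v^kd\mu$. By Stokes' theorem, the truncated integral equals $\int_{iT}^{1+iT}J_mG\,d\tau$. The contribution of the non-holomorphic parts of the $F_\nu$ tends to $0$ as $T\to\infty$.
\end{proof}

\section{The $p$-adic properties of mock modular forms}

Extend the embedding $\Qb\hookrightarrow\C_p$ to a field embedding $\C\hookrightarrow\C_p$. This allows us to treat all Fourier expansions as series over $\C_p$. We write $|\cdot|_p$ for the absolute value of $\C_p$.

\begin{dfn}
A series over $\C_p$ is \emph{bounded} if its coefficients are bounded for $|\cdot|_p$. We write $H\sim H'$ if $H-H'$ is bounded.
\end{dfn}

\begin{lem}\label{lem:bounded}
Let $F$ be a harmonic Maass form of weight $2-k$. Then $D^nF^+$ is bounded, and the class of $F^+$ for $\sim$ depends only on $\xi F$.
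\end{lem}

\begin{proof}
Both claims follow once we know that weakly holomorphic forms on congruence subgroups are bounded. After multiplication by a power of $\Delta$, such a form is a cusp form. It is then a finite $\C$-linear combination of forms with algebraic integer coefficients.
\end{proof}

The next lemma lets us remove theta series from a relation.

\begin{lem}\label{lem:separate}
Let $\theta_\nu=\sum_{r\geq0}\theta_\nu(r)X^r$ be finitely many bounded series with coefficients in $K$. Let $H_\nu\in\C_p(\!(X)\!)$ be such that $(X\,d/dX)^nH_\nu$ is bounded. If $\sum_\nu\theta_\nu H_\nu$ is bounded, then $\sum_\nu\theta_\nu(r)H_\nu$ is bounded for every $r$.
\end{lem}

\begin{proof}
The span of the $\theta_\nu$ over the completion $K_p$ has a basis of integral series whose reductions are linearly independent. After rewriting $\sum\theta_\nu H_\nu$ in this basis, we may assume that the $\theta_\nu$ form such a basis. It then suffices to show that every $H_\nu$ is bounded.

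Let $\theta(r)$ and $H(l)$ denote the vectors of coefficients, and let $\|\cdot\|$ be the maximum norm. By the independence of the reductions, there is $r_0$ such that
\[
\max_{0\leq r\leq r_0}|\theta(r)\cdot y|_p=\|y\|\quad\text{for every vector $y$ over $\C_p$.}
\]
By hypothesis there is $B$ with $\|H(l)\|\leq B|l|_p^{-n}$ for $l\neq0$.

Suppose that the $H(l)$ are unbounded. For large $T$, let $l$ be the least index with $\|H(l)\|>T$. Then $|l|_p^n<B/T$. So if $T$ is large enough, we have $|l+i|_p=|i|_p$ and hence $\|H(l+i)\|\leq T$ for $1\leq i\leq r_0$. For $0\leq r\leq r_0$, the coefficient of $X^{l+r}$ in $\sum\theta_\nu H_\nu$ is therefore $\theta(r)\cdot H(l)$ plus terms of absolute value at most $T$. For some $r$ it has absolute value $\|H(l)\|>T$. Since $T$ is arbitrary, this is a contradiction.
\end{proof}

For a Fourier series $H$ with integral exponents, let $H^\flat$ be the sum of the terms whose exponent is prime to $N$.

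\begin{lem}\label{lem:identify}
Let $F$ be good for $g^c$. If $(F^+)^\flat\sim\alpha\,(E_{g|V_p})^\flat$, then $\alpha=\alpha_g$.
\end{lem}

\begin{proof}
As $a_g(p)=0$, we have $a_g(p^{2m})=(-\chi(p)p^n)^m$. Comparing the coefficients of $q^{p^{2m+1}}$, we see that the $m$-th term in \eqref{eq:alpha} is $\alpha+O(p^{(m+1)n})$.
\end{proof}

\section{Periods associated to a CM elliptic curve}

\subsection{The complex and $p$-adic periods}
Put $\Omega=2\pi|\Delta(z_K)|^{1/12}$. The Weierstrass equation of the lattice $\Omega\cO_K$ has discriminant $\pm1$ and real algebraic coefficients. Let $A$ be this curve over $\Qb$. We identify $A(\C)$ with $\C/\cO_K$ so that its differential is $\omega=\Omega\,dz$. Let $c$ be the map $z\mapsto\bar z$. Define $\Omega_\infty$ and a cohomology class $\eta$ by
\begin{equation}\label{eq:Oinfty}
\Omega_\infty=\Omega^2\im(z_K)/\pi=4\pi\im(z_K)|\Delta(z_K)|^{1/6},\qquad c^*\omega=\Omega_\infty\eta .
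\end{equation}
An element $x\in\cO_K$ acts on $\omega$ by $x$ and on $\eta$ by $\bar x$. The de Rham pairing of $\omega$ and $\eta$ is $\frac1{2\pi i}\int\omega\wedge\eta=-1$. Hence $\eta\in H^1_\dR(A/\Qb)$. With this notation,
\begin{equation}\label{eq:Cg2}
\cC_g=\frac{(4\pi)^n\|g\|^2}{(n-1)!\,\Omega_\infty^n}.
\end{equation}

Let $W\subset\C_p$ be the ring of integers of the completed maximal unramified extension of $\Q_p$. The curve $A$ has a smooth model over $\Qb\cap W$. Indeed, $j(A)$ is integral, and $A$ with a full level structure of level at least $3$ and prime to $p$ is defined over a ray class field unramified at $p$. The reduction $\bar A$ is supersingular, and $H^1_\dR(A/W)=H^1_{\rm cris}(\bar A/W)$.

Since $p$ is unramified in $K$, this module is the sum of two eigenlines for $\cO_K$, which are dual to each other. The differential $\omega$ has unit discriminant, so it is a unit multiple of a N\'eron differential. Therefore $\omega,\eta$ is a basis of $H^1_\dR(A/W)\otimes R$, where $R$ is the ring of integers of any sufficiently large finite extension of $W[1/p]$.

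By Deuring's theorem, $\End(\bar A)$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$. As $p$ is inert, we can choose $\rho\in\End(\bar A)$ such that
\[
\rho x=\bar x\rho\quad(x\in\cO_K),\qquad v_p(\deg\rho)=1 .
\]
Then $\rho^2=-\deg\rho$, and $\End(\bar A)\otimes\Z_p=\cO_{K,p}\oplus\rho\,\cO_{K,p}$. The map $\rho^*$ interchanges the two eigenlines. We define $\Omega_p$ and $\varpi_p$ by
\begin{equation}\label{eq:Op}
\rho^*\omega=\Omega_p\eta,\qquad\rho^*\eta=-\varpi_p\omega,\qquad\text{so that}\quad\Omega_p\varpi_p=\deg\rho .
\end{equation}

For a prime $\ell\neq p$ we have $T_\ell\bar A=T_\ell A=\cO_K\otimes\Z_\ell$. On this module $\rho$ acts by $z\mapsto\overline{s_\ell z}$ for some $s_\ell$ with $s_\ell\bar s_\ell=-\deg\rho$. Put $s_p=1$. Then $s=(s_\ell)$ is a finite idele of $K$. Its ideal $\fs$ satisfies
\begin{equation}\label{eq:Ns}
p\Nm\fs=\deg\rho .
\end{equation}

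\begin{lem}\label{lem:units}
We have $v_p(\Omega_p)=1$, and $\varpi_p$ and $\psi(s)$ are $p$-adic units.
\end{lem}

\begin{proof}
Both $\Omega_p$ and $\varpi_p$ are integral. Modulo $p$, the map $\rho^*$ preserves the Hodge line of $\bar A$, so $p$ divides $\Omega_p$. The first two claims now follow from \eqref{eq:Op}. If $y$ generates $\fs^{h_K}$, then $y$ is prime to $p$, and $\psi(s)^{h_K}$ is $y^n$ times a root of unity.
\end{proof}

We can now state the exact form of our result.

\begin{thm}\label{thm:exact}
For $g$ and $p$ as in Theorem \ref{thm:unit}, we have
\[
\cC_g\,\alpha_g=\psi(s)^{-1}\,\varpi_p^{\,k-1}.
\]
\end{thm}

Replacing $\rho$ by $\rho x$ replaces $s$ by $sx$ and $\varpi_p$ by $x\varpi_p$. So the right-hand side does not depend on $\rho$.

\subsection{Two lattices}
Keep the notation $\fa,\delta,\kappa$ of Section 2. Put
\[
\cO_N=\Z+\Z Nz_K,\qquad\fa^\vee=(\sqrt{-d}\,\fa)^{-1},\qquad E_1=\C/\cO_N,\qquad E_2=\C/\fa^\vee .
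\]
The order $\cO_N$ is not maximal, so $j(E_1)\neq0,1728$. The identity of $\C$ induces prime-to-$p$ quasi-isogenies between $E_1$, $E_2$ and $A$. They provide smooth models of $E_1$ and $E_2$ over $\Qb\cap W$. We use them to identify the de Rham cohomology, the rational Tate modules and the $p$-divisible groups of the three curves. The quasi-isogeny $E_2\to E_1$ has degree $\kappa$.

Let $L_\infty=\Hom_\Z(\fa^\vee,\cO_N)$ and $L_p=\Hom(\bar E_2,\bar E_1)$. For $x,y\in K$ we write $x+cy$ for the map $z\mapsto xz+\overline{yz}$. For $\nu\in\fa/\delta\fa$, let $s^{-1}\nu$ be the set of $y\in K$ such that $sy$ lies in the closure of $\nu$ in the finite adeles.

\begin{lem}\label{lem:lattices}
We have
\begin{align*}
L_\infty&=\bigsqcup_{\nu\in\fa/\delta\fa}\{x+cy: x\in\nu,\ y\in\nu\},&\deg(x+cy)&=\kappa(\Nm x-\Nm y),\\
L_p&=\bigsqcup_{\nu\in\fa/\delta\fa}\{x+\rho y: x\in\nu,\ y\in s^{-1}\nu\},&\deg(x+\rho y)&=\kappa(\Nm x+\deg\rho\cdot\Nm y).
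\end{align*}
\end{lem}

\begin{proof}
The ideal $\fa$ is the trace dual of $\fa^\vee$. So $L_\infty$ consists of the maps $z\mapsto\Tr(x_1z)+\Tr(x_2z)Nz_K$ with $x_1,x_2\in\fa$. This map is $x+cy$ with $x=x_1+x_2Nz_K$ and $y=x_1+x_2N\bar z_K$. The pairs obtained are exactly those with $x,y\in\fa$ and $x-y\in\delta\fa$.

Membership in $L_p$ can be tested one prime at a time. At $\ell\neq p$, the element $x+\rho y$ acts as $x+c\,s_\ell y$, and the preceding computation applies. At $p$ the condition is $x,y\in\cO_{K,p}$. The formulas for the degree are those for the determinant and the reduced norm, multiplied by $\kappa$.
\end{proof}

\subsection{A coordinate at $E_1$}
Take a smooth Weierstrass equation for $E_1$ over $\Qb\cap W$. Since $j(E_1)\neq0,1728$, we can add a variable $u$ to one of its coefficients so that the resulting family has $dj/du\neq0$ at $u=0$. Over $\Qb[\![u]\!]$, the Gauss--Manin connection identifies the de Rham cohomology of the family with $H^1_\dR(E_1)\otimes\Qb[\![u]\!]$. The Hodge line is then spanned by $\omega-t\eta$ for a unique series $t\in u\Qb[\![u]\!]$.

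For a complex number $w$ with $|w|<1$, let $E_w$ be the torus $\C/\cO_N$ with the complex structure for which $dz-w\,d\bar z$ is holomorphic. Over $\C$, horizontal classes are locally constant. By \eqref{eq:Oinfty}, the fibre at a small value of $u$ is therefore $E_w$ with $t=\Omega_\infty w$. Since $dj/du\neq0$, it follows that $t$ is a formal coordinate. Thus the $j$-invariant of the family is a series $\sj(t)\in\Qb[\![t]\!]$ with $\sj'(0)\neq0$, and
\begin{equation}\label{eq:jw}
j(E_w)=\sj(\Omega_\infty w).
\end{equation}

The series $t(u)$ also converges $p$-adically near $0$. Fix $\varepsilon\leq|p|_p^3$ so small that $u$ and $\sj$ are analytic isomorphisms from the disc $|t|_p\leq\varepsilon$ onto discs, and that $|u|_p\leq|p|_p^2$ and $\sj\neq0,1728$ on it. For a point $t$ of this disc that is algebraic over $W[1/p]$, let $E^t$ be the fibre. We regard it as a curve over a sufficiently large ring $R$ as above. Its special fibre is $\bar E_1$.

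\begin{lem}\label{lem:lift}
A nonzero element $\lambda=x+\rho y$ of $L_p$ lifts to a homomorphism $E_2\to E^t$ over $R$ if and only if $\Omega_p\bar y=t\bar x$.
\end{lem}

\begin{proof}
The curves $E^t$ and $E_1$ agree modulo $p^2R$. The resulting crystalline isomorphism $H^1_\dR(E^t/R)\cong H^1_\dR(E_1/W)\otimes R$ is given by the Taylor series of the Gauss--Manin connection (see \cite{BO}). So it carries the Hodge line to $R(\omega-t\eta)$. By \eqref{eq:Op}, the coefficient of $\eta$ in $\lambda^*(\omega-t\eta)$ is $\Omega_p\bar y-t\bar x$. Hence the stated equation says that $\lambda^*$ respects the Hodge lines.

Suppose that $\lambda$ lifts. By rigidity, the lift is the constant extension of $\lambda$ modulo $pR$. So it acts on cohomology by $\lambda^*$, and the equation holds.

Conversely, suppose that the equation holds. Then $y\in p^2\cO_{K,p}$, because $v_p(\Omega_p)=1$ and $v_p(t)\geq3$. On $p$-divisible groups, $x$ lifts to $W$. The map $\rho y$ is $p^2$ times a homomorphism, so it lifts to $W/p^2$ by Drinfeld's lemma \cite[Lemma 1.1.3]{Ka2}. Thus $\lambda$ lifts to $R/p^2R$. The divided powers on $p^2R$ are topologically nilpotent, also when $p=2$. By the theorems of Grothendieck--Messing and Serre--Tate \cite{Me}, a homomorphism over $R/p^2R$ that respects the Hodge lines lifts to $R$.
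\end{proof}

\section{Mock modular forms associated to theta series}

For $m\geq1$ put
\[
\Phi_m(X)=\prod_{C}\bigl(X-j(E_2/C)\bigr),
\]
where $C$ runs over all subgroups of $E_2$ of order $m$. Let $b(m)\in\Qb$ be the coefficient of $t^{n-1}$ in the Laurent series $\frac{d}{dt}\log\Phi_m(\sj(t))$. We compute $b(m)$ first over $\C$ and then over $\C_p$.

\begin{proposition}\label{prop:complex}
For every $m\geq1$ we have
\[
-2\,(n-1)!\,\Omega_\infty^n\,b(m)=(4\pi\kappa)^n\CT(J_mG^+).
\]
\end{proposition}

\begin{proof}
For $\lambda=x+cy\in L_\infty$ we have $\lambda^*(dz-w\,d\bar z)=(x-wy)\,dz+(\bar y-w\bar x)\,d\bar z$. So the antiholomorphic part of $\lambda\colon E_2\to E_w$ has degree $-P(\lambda,w)$, where
\[
P(\lambda,w)=\kappa\,\frac{|\bar y-w\bar x|^2}{1-|w|^2}.
\]
The Siegel theta function of $(L_\infty,\deg)\cong(M_2(\Z),\det)$ at the point $(E_w,E_2)$, and the theta lift of $J_m$, are
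\[
\Theta(\tau,w)=v\sum_{\lambda\in L_\infty}q^{\deg\lambda}e^{-4\pi vP(\lambda,w)},\qquad I_m(w)=\int^{\rm reg}J_m\Theta\,d\mu .
\]

Since $c_m(0)=0$, Borcherds' theorem \cite[Theorem 13.3]{Bo} states that $I_m=-4\log|\Psi|$ for an automorphic product $\Psi$ of weight $0$. Its divisor is the sum, over the pairs $\pm\lambda$ of degree $m$, of the loci where $\lambda$ is holomorphic. This is also the divisor of $\Phi_m(j(E_w))$. Hence $I_m+4\log|\Phi_m(j(E_w))|$ is a harmonic function on the affine $j$-line. It is $O(\log|j|)$ at infinity by the product expansion of $\Psi$, so it is constant:
\begin{equation}\label{eq:borcherds}
I_m(w)=-4\log|\Phi_m(j(E_w))|+\mathrm{const}.
\end{equation}

Near $w=0$, both sides of \eqref{eq:borcherds} are sums of a function of $|w|$ and a real analytic function. We compare the values of $\partial_w^n$ at $0$ on the real analytic parts. This is well defined, since $\partial_w^n$ vanishes at $0$ on real analytic functions of $|w|$. By \eqref{eq:jw}, the right-hand side gives $-2(n-1)!\,\Omega_\infty^nb(m)$.

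On the left-hand side, the region $v\geq1$ contributes
\[
\sum_\lambda c_m(-\deg\lambda)\int_1^\infty e^{-4\pi vP(\lambda,w)}\,\frac{dv}{v}.
\]
Only $\lambda$ with $\deg\lambda\leq m$ occur. The finitely many terms with $y=0$ depend only on $|w|$. In the other terms $|x|\ll|y|$, so $P(\lambda,w)\gg|y|^2$ for small $w$, while $c_m(-\deg\lambda)=e^{O(|y|)}$. The same bound holds for the real part of $P$ when $w$ and $\bar w$ are treated as small independent variables. So these terms have a real analytic sum, which may be differentiated termwise.

Setting $\bar w=0$ turns $P(\lambda,w)$ into $\kappa(\bar y-w\bar x)y$. By Lemma \ref{lem:lattices},
\[
\partial_w^n\Theta\big|_{w=0}=(4\pi\kappa)^nv^k\sum_{x+cy\in L_\infty}\bar x^{\,n}y^nq^{\kappa\Nm x}\bar q^{\,\kappa\Nm y}=(4\pi\kappa)^nv^k\sum_\nu|\vartheta_\nu|^2 .
\]
The terms with $y=0$ vanish here. The claim now follows from Lemma \ref{lem:stokes}.
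\end{proof}

For $\nu\in\fa/\delta\fa$ define
\[
\cE_\nu=\sum_{y\in s^{-1}\nu,\ y\neq0}\bar y^{\,-n}\,q^{\kappa\deg\rho\cdot\Nm y}.
\]
Its exponents lie in $\frac1M\Z$. The elements $y$ are $p$-integral, so $D^n\cE_\nu$ is bounded.

\begin{proposition}\label{prop:padic}
We have $\displaystyle\sum_{m\geq1}b(m)q^m\sim-\frac12\,\Omega_p^{-n}\sum_\nu\vartheta_\nu\cE_\nu$.
\end{proposition}

\begin{proof}
For $a\in\C_p$, let $\beta(a)$ be the coefficient of $t^{n-1}$ in $\sj'(t)/(\sj(t)-a)$. Then $b(m)=\sum_C\beta(j(E_2/C))$. Below, $O(1)$ denotes a quantity that is $p$-adically bounded independently of $m$. A sum of any number of uniformly bounded terms is again $O(1)$.

Let $U$ be the image of the disc $|t|_p\leq\varepsilon$ under $\sj$. For $a\neq\sj(0)$, the function $\beta(a)$ is a polynomial in $1/(a-\sj(0))$. So it is bounded outside $U$. The function $(\sj(t)-\sj(t_0))/(t-t_0)$ is analytic and has constant absolute value for $|t|_p,|t_0|_p\leq\varepsilon$. Hence
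\[
\beta(\sj(t_0))=-t_0^{-n}+O(1)\qquad(0<|t_0|_p\leq\varepsilon).
\]
The single value $\beta(\sj(0))$ is also $O(1)$.

The curve $E^{t_0}$ has only the automorphisms $\pm1$. So each $C$ with $j(E_2/C)=\sj(t_0)$ is the kernel of exactly two isogenies $E_2\to E^{t_0}$. Isogenies extend to the smooth models and are determined by their reductions. By Lemma \ref{lem:lift}, the isogenies of degree $m$ correspond to the elements $x+\rho y\in L_p$ of degree $m$ with $\Omega_p\bar y=t_0\bar x$. Therefore
\[
b(m)=-\frac12\sum\Bigl(\frac{\bar x}{\Omega_p\bar y}\Bigr)^n+O(1),
\]
where the sum is over the $x+\rho y\in L_p$ of degree $m$ with $0<|\Omega_p\bar y|_p\leq\varepsilon|\bar x|_p$. Any other element with $y\neq0$ would contribute a term of absolute value less than $\varepsilon^{-n}$. So we may sum over all elements of degree $m$ with $y\neq0$. By Lemma \ref{lem:lattices}, that sum is the $m$-th coefficient of $\Omega_p^{-n}\sum_\nu\vartheta_\nu\cE_\nu$.
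\end{proof}

\begin{thm}\label{thm:theta}
Let $\fb$ be an integral ideal prime to $pN$. Take $\fa=\fb^{-1}$ and $\nu_0=1+\delta\fa$. Then
\[
F_{\nu_0}^+\sim\gamma\,\cE_{\nu_0},\qquad\text{where}\quad\gamma=(n-1)!\,\Bigl(\frac{\Omega_\infty}{4\pi\kappa\,\Omega_p}\Bigr)^n .
\]
\end{thm}

\begin{proof}
Write $G^+=\sum G(l)q^l$. Then $\CT(J_mG^+)=G(m)+\sum_{l>0}G(-l)c_m(l)$. The last sum involves a fixed finite set of indices $l$, and the $c_m(l)$ are integers, so it is bounded in $m$. Put $H_\nu=F^+_\nu-\gamma\cE_\nu$. Propositions \ref{prop:complex} and \ref{prop:padic} give $\sum_\nu\vartheta_\nu H_\nu\sim0$. By Lemma \ref{lem:bounded}, we can apply Lemma \ref{lem:separate} with $X=q^{1/M}$. Writing $[x]=x+\delta\fa$, we obtain
\begin{equation}\label{eq:relation}
\sum_{x\in\fa,\ \Nm x=r}\bar x^{\,n}H_{[x]}\sim0\qquad\text{for every }r>0 .
\end{equation}

For $\epsilon\in\cO_K^\times$ we have $\vartheta_{\epsilon\nu}=\bar\epsilon^{\,n}\vartheta_\nu$ and $\cE_{\epsilon\nu}=\epsilon^n\cE_\nu$. As $\xi$ is antilinear, Lemma \ref{lem:bounded} gives $H_{\epsilon\nu}\sim\epsilon^nH_\nu$. So the class of $\bar x^{\,n}H_{[x]}$ depends only on the ideal $(x)$.

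The ray class of $\fb$ modulo $\delta$ contains infinitely many split primes. Choose two of them, $\fl_1$ and $\fl_2$, over different rational primes. Then $\fl_i\fa=(x_i)$ with $x_i\in\nu_0$. An element of $\fa$ of norm $\Nm x_i$ generates $\fl_i\fa$ or $\bar\fl_i\fa$. If $\bar\fl_1\fa$ is not principal, then \eqref{eq:relation} for $r=\Nm x_1$ gives $H_{\nu_0}\sim0$.

Otherwise let $\bar\fl_1\fa=(x')$, and put $z=x_2/x_1$. Both $z$ and $\bar z$ are congruent to $1$ modulo $\delta$, because the ideal $(\delta)$ is stable under conjugation. Hence $\bar\fl_2\fa=(\bar zx')$ and $[\bar zx']=[x']$. Now \eqref{eq:relation} for $r=\Nm x_1$ and $r=\Nm x_2$ gives
\[
\bar x_1^{\,n}H_{\nu_0}+\overline{x'}^{\,n}H_{[x']}\sim0,\qquad
\bar z^{\,n}\bar x_1^{\,n}H_{\nu_0}+z^n\,\overline{x'}^{\,n}H_{[x']}\sim0 .
\]
Since $(z)=\fl_2\fl_1^{-1}$, we have $z^n\neq\bar z^{\,n}$. So $H_{\nu_0}\sim0$ in this case too.
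\end{proof}

\section{Proof of Theorems \ref{thm:unit} and \ref{thm:exact}}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\fb$ run over integral ideals prime to $pN$ that represent the ray class group modulo $\delta$. Write $\vartheta_\fb$, $F_\fb$, $\cE_\fb$ for the series $\vartheta_{\nu_0}$, $F_{\nu_0}$, $\cE_{\nu_0}$ of Theorem \ref{thm:theta}. For these, $\kappa=\Nm\fb/M$.

The conductor $\ff$ divides $\delta$, and $\delta$ has the same prime factors as $N$. No unit other than $1$ is congruent to $1$ modulo $\delta$. So every integral ideal prime to $N$ is uniquely of the form $x\fb$ with $x\in1+\delta\fb^{-1}$. It follows that
\[
(g^c)^\flat(\tau)=\sum_\fb\overline{\psi(\fb)}\,\vartheta_\fb(M\tau).
\]
Since $\xi(F_\fb(M\tau))=M^n\vartheta_\fb(M\tau)$, this is the image under $\xi$ of
\[
\widetilde F(\tau)=M^{-n}\sum_\fb\psi(\fb)F_\fb(M\tau).
\]

Let $F$ be good for $g^c$. The series $F^\flat$ is a linear combination of the translates $F(\tau+a/N)$ with $a\in\Z$. So it is a harmonic Maass form on a congruence subgroup, and $\xi(\|g\|^2F^\flat)=(g^c)^\flat$. Lemma \ref{lem:bounded}, Theorem \ref{thm:theta} and \eqref{eq:Ns} give
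\begin{equation}\label{eq:almost}
\|g\|^2(F^+)^\flat\sim\widetilde F^+\sim(n-1)!\Bigl(\frac{\Omega_\infty}{4\pi\Omega_p}\Bigr)^n\sum_\fb\sum_{y}\frac{\psi(\fb)}{(\Nm\fb)^n\,\bar y^{\,n}}\,q^{p\Nm(y\fs\fb)},
\end{equation}
where $y$ runs over $s^{-1}(1+\delta\fb^{-1})$.

Multiplication by $s$ permutes the ray classes modulo $\delta$. So $(\fb,y)\mapsto\fc=y\fs\fb$ is a bijection onto the integral ideals prime to $N$. The idele $sy$ is congruent to $1$ modulo $\ff$, and hence $\psi(\fc)=\psi(s)y^n\psi(\fb)$. Using \eqref{eq:Ns} again, we find
\[
\frac{\psi(\fb)}{(\Nm\fb)^n\,\bar y^{\,n}}=\frac{\psi(\fb)\,y^n}{\Nm(y\fb)^n}=\frac{(\deg\rho)^n}{\psi(s)}\cdot\frac{\psi(\fc)}{(p\Nm\fc)^n}.
\]
So the double sum in \eqref{eq:almost} equals $\psi(s)^{-1}(\deg\rho)^n(E_{g|V_p})^\flat$. By Lemma \ref{lem:identify} and \eqref{eq:Op},
\begin{equation}\label{eq:final}
\alpha_g=\frac{(n-1)!}{(4\pi)^n\|g\|^2}\,\psi(s)^{-1}(\Omega_\infty\varpi_p)^n .
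\end{equation}
In view of \eqref{eq:Cg2}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
The numbers $\alpha_g$, $\psi(s)$ and $\varpi_p$ depend only on the embedding of $\Qb$, and not on its extension to $\C$. By Theorem \ref{thm:exact}, the same is true of the image of $\cC_g$ in $\C_p$. Thus $\cC_g$ is fixed by $\operatorname{Aut}(\C/\Qb)$, so it is algebraic. (This also follows from classical results on Hecke $L$-values.) Finally, $\cC_g\alpha_g$ is a unit by Theorem \ref{thm:exact} and Lemma \ref{lem:units}.
\end{proof}

\begin{remark}\label{rem:Tajima}
Suppose that $k=2$ and that $g$ has rational coefficients. Let $\Lambda$ be its period lattice, $\Delta_\Lambda$ the discriminant of the Weierstrass equation of $\Lambda$, and $\phi\colon X_0(N)\to\C/\Lambda$ the modular parametrization. As $j(\Lambda)$ is rational, $\Lambda$ is homothetic to $\Z+\Z fz_K$ with $f\leq3$. From $4\pi^2\|g\|^2=\deg(\phi)\operatorname{area}(\C/\Lambda)$ we get
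\[
\cC_g=\deg(\phi)\cdot f\,|\Delta_\Lambda|^{-1/6}\,|\Delta(fz_K)/\Delta(z_K)|^{1/6}.
\]
The last factor is a unit away from $f$. Under the hypotheses of \cite{T2}, the quotient $\cC_g/\deg(\phi)$ is therefore a $p$-adic unit, and we recover the main theorem of that paper.
\end{remark}

\section{Proof of Theorem \ref{thm:gamma}}

We write $x\doteq y$ if $x/y$ is a root of unity, and put
\[
\Pi_\infty=\prod_{a=1}^{d-1}\Gamma(a/d)^{\chi_K(a)},\qquad\Pi_p=\prod_{\substack{0<a<d\\ \chi_K(a)=1}}\Gamma_p(a/d),\qquad r=\frac{2h_Kd}{w_K}.
\]
The class number formula says that $r=-\sum_{a=1}^{d-1}\chi_K(a)a$. The reflection formula $\Gamma_p(x)\Gamma_p(1-x)=\pm1$ gives $\Pi_p^2=\pm\prod_a\Gamma_p(a/d)^{\chi_K(a)}$.

\begin{proposition}\label{prop:CS}
We have $\bigl(\psi(s)^{-1}(\Omega_\infty\varpi_p)^n\bigr)^r\doteq(\Pi_\infty/\Pi_p)^{dn}$.
\end{proposition}

This is a version of Ogus's $p$-adic Chowla--Selberg formula \cite{Og}. For odd $p$, Kashio \cite[Theorem 2.4]{Kas} gives a closely related statement up to roots of unity. We include a proof in order to have our normalization and the case $p=2$.

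Let $X$ be the Fermat curve $x^d+y^d=1$, which has good reduction at $p$. For nonzero $a\in\Z/d$, let $\langle a\rangle\in(0,1)$ be the fractional part of $a/d$. The differentials
\[
\omega_{a,b}=x^{d\langle a\rangle-1}y^{d\langle b\rangle-d}\,dx\qquad(a,\ b,\ a+b\neq0)
\]
form a basis of $H^1_\dR(X/\Q)$. They are eigenvectors for $\mu_d\times\mu_d$ with distinct characters, and $\omega_{a,b}$ is holomorphic exactly when $\langle a\rangle+\langle b\rangle<1$ (see \cite{Gr}). Put $e_{a,b}=\omega_{a,b}$ in the holomorphic case, and $e_{a,b}=(\langle a\rangle+\langle b\rangle-1)\omega_{a,b}$ otherwise. Let $\sF_\infty$ and $\sF_p$ be the linear maps on cohomology induced by complex conjugation on $X(\C)$ and by the Frobenius endomorphism of $X$ modulo $p$. The following formulas are due to Rohrlich \cite[Appendix]{Gr}, Katz \cite{Ka1} and Coleman \cite{Co}.

\begin{lem}\label{lem:fermat}
Put $\Gamma^*(a)=\Gamma(\langle a\rangle)/\Gamma(\langle-a\rangle)$. Then
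\[
\sF_\infty e_{a,b}=\frac{\Gamma^*(a)\Gamma^*(b)}{\Gamma^*(a+b)}\,e_{-a,-b},\qquad
\sF_pe_{a,b}=\pm p^{\epsilon}\,\frac{\Gamma_p(\langle pa+pb\rangle)}{\Gamma_p(\langle pa\rangle)\Gamma_p(\langle pb\rangle)}\,e_{pa,pb},
\]
where $\epsilon=1$ if $e_{a,b}$ is holomorphic and $\epsilon=0$ otherwise.
\end{lem}

\begin{proof}
The integral of $e_{a,b}$ along the real path from $(0,1)$ to $(1,0)$ is $\Gamma(\langle a\rangle)\Gamma(\langle b\rangle)/(d\,\Gamma(\langle a+b\rangle))$. Apply $(1-(\zeta_d,1))(1-(1,\zeta_d))$ to this path, where $\zeta_d=e^{2\pi i/d}$. Integrating over the resulting cycle and its conjugate gives the first formula.

The residues at the $d$ points at infinity show that $e_{a,b}$ and $e_{-a,-b}$ pair to $\pm1$. Since $\sF_p$ multiplies the pairing by $p$, the reflection formula reduces the second formula to the holomorphic case. Put $\alpha=\langle a\rangle$ and $\beta=\langle b\rangle$, with $\alpha+\beta<1$. Write $p\alpha=\alpha'+i$ and $p\beta=\beta'+i'$, where $\alpha'=\langle pa\rangle$ and $\beta'=\langle pb\rangle$. Then $i+i'<p$.

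By the action of $\mu_d\times\mu_d$, we have $\sF_p\omega_{a,b}=C\omega_{pa,pb}$ for some $C$. The primitive of $\omega_{a,b}$ at $(0,1)$ is
\[
\sum_{m\geq0}c_mx^{d(m+\alpha)},\qquad c_m=\frac{(1-\beta)_m}{m!\;d\,(m+\alpha)} ,
\]
where $(\cdot)_m$ is the rising factorial. On primitives modulo bounded series, $\sF_p$ acts by $x\mapsto x^p$ \cite{Ka1}. So $c_m-Cc'_{pm+i}$ is bounded, where the $c'_m$ are the coefficients for $\omega_{pa,pb}$.

Choose $f$ with $p^f\equiv1\bmod d$, and let $m=\alpha(p^{fl}-1)$ with $l\to\infty$. Since $\alpha+\beta<1$, no carry leaves a block of $f$ digits when $m$ is added to $-\beta$ in base $p$. By Kummer's theorem, $v_p((1-\beta)_m/m!)\leq(f-1)l$, and so $v_p(c_m)\leq-l$. Hence $C^{-1}=\lim c'_{m'}/c_m$, where $m'=pm+i\to-\alpha'$. Separating the factors divisible by $p$ gives
\[
m'!=\pm p^m\,m!\,\Gamma_p(m'+1),\qquad(1-\beta')_{m'}=\pm p^m(1-\beta)_m\frac{\Gamma_p(m'+1-\beta')}{\Gamma_p(1-\beta')}.
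\]
With the reflection formula, we obtain $C=\pm p\,\Gamma_p(\alpha'+\beta')/(\Gamma_p(\alpha')\Gamma_p(\beta'))$. This is the claim if $\alpha'+\beta'<1$. Otherwise $z=\alpha'+\beta'-1=p(\alpha+\beta)-(i+i'+1)$ is a $p$-adic unit, because $0<i+i'+1<p$. The claim then follows from $\Gamma_p(z+1)=-z\Gamma_p(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:CS}]
In the symmetric algebra of $H^1_\dR(X/\Q)$, put
\[
e_\pm=\prod_{\chi_K(a)=\pm1}\ \prod_{i=1}^{d-2}e_{a,ia}.
\]
The number of non-holomorphic factors in the inner product is
\[
\sum_{i=1}^{d-2}\bigl(\langle a\rangle+\langle ia\rangle-\langle(i+1)a\rangle\bigr)=d\langle a\rangle-1 .
\]
So $e_+$ has Hodge type $(Q+r,Q)$ and $e_-$ has type $(Q,Q+r)$, for some integer $Q$. The products in Lemma \ref{lem:fermat} telescope in the same way. Since $\chi_K(-1)=\chi_K(p)=-1$, we get
\begin{equation}\label{eq:epm}
\sF_\infty e_\pm=\Pi_\infty^{\pm d}e_\mp,\qquad\sF_pe_-\doteq p^Q\,\Pi_p^{-d}e_+,\qquad\sF_pe_+\doteq p^{Q+r}\,\Pi_p^{d}e_- .
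\end{equation}

In Betti cohomology, the lines $\C e_+$ and $\C e_-$ are defined over $K$ and are conjugate. So they span a rational Hodge structure, which is cut out by a correspondence defined over $\Q$. Let $H$ be its Tate twist by $Q$. On $H$, the maps $\sF_p$ and $\sF_\infty$ are multiplied by $p^{-Q}$ and $(-1)^Q$. We have $\End(H)=K$, where $y\in K$ acts on $e_+$ by $y$. Likewise, $\omega^r$ and $\eta^r$ span a rational Hodge structure $H'\subset\Sym^rH^1(A)$. Both are one-dimensional over $K$ with the same Hodge types. So there is an isomorphism $f\colon H\to H'$, and it is given by a Hodge class on an abelian variety.

We use two theorems on Hodge classes of abelian varieties over $\Qb$. By Deligne \cite{De}, their de Rham realizations are defined over $\Qb$, and the Galois conjugates of their de Rham and $\ell$-adic realizations are again the realizations of a Hodge class. By Blasius \cite{Bl}, at a place of good reduction their de Rham realizations are fixed by the Tate-twisted crystalline Frobenius.

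Let $\sigma$ be a Frobenius element at our place, and let ${\rm Fr}\colon\bar A\to\bar A^{(p)}$ be the Frobenius isogeny. The conjugate of $f$ by $\sigma$ is a Hodge isomorphism $f^\sigma$ from $H$ onto the corresponding part of $\Sym^rH^1(A^\sigma)$. It satisfies
\[
{\rm Fr}^*f^\sigma=f\,\sF_p
\]
in the $\ell$-adic realizations for $\ell\neq p$, and in the de Rham realization over $\C_p$.

Write $\rho=\lambda\circ{\rm Fr}$. Both $\rho$ and ${\rm Fr}$ conjugate the normalized action of $K$, so $\lambda$ is $K$-linear. The $K$-linear quasi-homomorphisms from $A^\sigma$ to $A$ form a line over $K$, and so do those between the reductions. Hence $\lambda$ lifts to a quasi-isogeny $A^\sigma\to A$. Now $f^\sigma$ and $\lambda^*c^*f\,\sF_\infty$ are Hodge isomorphisms with the same source and target. So they differ by an element of $K^\times$. Since $\sF_\infty$ is a $K$-antilinear involution, we conclude that there is $y\in K^\times$ with
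\begin{equation}\label{eq:compare}
\rho^*c^*f=f\,\sF_p\sF_\infty\,y
\end{equation}
in all the realizations above.

Apply \eqref{eq:compare} to $e_+$ and $e_-$. By \eqref{eq:Oinfty}, \eqref{eq:Op} and \eqref{eq:epm},
\begin{equation}\label{eq:two}
(\Omega_\infty\varpi_p)^r\doteq y\,(\Pi_\infty/\Pi_p)^d,\qquad(\Omega_p/\Omega_\infty)^r\doteq\bar y\,p^r(\Pi_p/\Pi_\infty)^d .
\end{equation}
Their product shows that $\Nm y=(\deg\rho/p)^r$. As $p$ is inert, $y$ is a unit at $p$.

For $\ell\neq p$, the map $c\rho$ is multiplication by $s_\ell$ on $T_\ell A$. So $\rho^*c^*$ acts on $H'\otimes\Q_\ell$ by $s_\ell^r$. The map $\sF_p\sF_\infty$ is $K$-linear and comes from a Galois element, so it acts on $H\otimes\Q_\ell$ by a unit of $\cO_K\otimes\Z_\ell$. By \eqref{eq:compare}, $s^r/y$ is therefore a unit idele, and $\psi(s)^r\doteq y^n$. The proposition follows from the first relation in \eqref{eq:two}.
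\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The number $B_g\cC_g$ is algebraic by the Chowla--Selberg formula, so $B_g$ is algebraic by Theorem \ref{thm:unit}. We have $dn/r=2e$. Proposition \ref{prop:CS} therefore gives
\[
\psi(s)^{-1}(\Omega_\infty\varpi_p)^n\doteq\Pi_\infty^{2e}\prod_{a=1}^{d-1}\Gamma_p(a/d)^{-e\chi_K(a)} .
\]
Substituting this in \eqref{eq:final} proves the theorem.
\end{proof}

When $h_K=1$, the Chowla--Selberg formula gives $B_g=d^{(k-1)/2}/\cC_g$. We close with two examples.

\begin{example}
For the newform of weight $2$ and level $32$, Remark \ref{rem:Tajima} gives $\cC_g=1/4$. So $\alpha_g\doteq8\,\Gamma_p(1/4)^{-2}$ for $p\equiv3\bmod4$, in agreement with \cite[Theorem 2]{Gu}.
\end{example}

\begin{example}
For $g=q\prod(1-q^{3m})^8\in S_4(\Gamma_0(9))$, Rankin's method gives $\cC_g=\sqrt3/162$. Hence
\[
\alpha_g\doteq486\,\Gamma_p(1/3)^{-9}\qquad(p\equiv2\bmod3).
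\]
So $\alpha_g$ is a unit for odd $p$, and it has valuation $1$ for $p=2$; compare \cite{AS,T1}. Here one may take $D^3F^+=-q^{-1}-2q^2+49q^5-48q^8+\cdots$. For $p=5$, the first term of the sequence in \eqref{eq:alpha} is $49$, and indeed $-486\,\Gamma_5(1/3)^{-9}\equiv49\bmod5^3$.
\end{example}

\end{document}
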